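# Staggered coherence and the fate of the active phase in the quantum contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum contact process is a basic model of how coherent dynamics changes an absorbing state phase transition. Its accepted phase diagram at large coordination number $z$ contains a first order transition into a homogeneous active phase sustained by coherent branching alone. We show that on hypercubic lattices this active state is unstable. The transverse coherence, previously eliminated as a gapped field, grows in a staggered pattern. We determine the resulting two-sublattice phase diagram in closed form. It contains a new active phase with Néel order, and no stable active state when the classical branching rate is at most a third of its critical value. We then control the fluctuations of the full quantum dynamics rigorously. A staggered perturbation of order $1/z$ empties the system exponentially fast, and staggered correlations grow even without a perturbation. The collapse and the Néel order are proved for times up to order $d$ on $\mathbb Z^d$ with large $d$, and for all times on Bethe lattices of large finite degree.

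## I. Introduction

Systems with an absorbing configuration violate detailed balance on every scale, and their phase transitions have no equilibrium analogue. In the classical contact process, active sites decay or activate their neighbors. The competition between the two produces a continuous transition in the directed percolation class [1].

Facilitated excitation of Rydberg atoms motivates a version in which branching is partly coherent. This quantum contact process was introduced by Marcuzzi *et al.* [2]. Buchhold *et al.* [3] derived its effective field theory by treating the coherences $\sigma^{x,y}$ as gapped and integrating them out. They found that coherent branching turns the transition first order beyond a bicritical point, and that it sustains a homogeneous active phase even without classical branching.

Later work has mostly examined whether this picture survives in low dimension. Fluctuation corrections were studied with the functional renormalization group [4], and simulations indicate continuous transitions in one and two dimensions [5,6]. Cluster mean-field calculations instead favor bistability in one dimension [7,8], and bootstrap methods constrain the steady states [9]. The homogeneous mean-field solution has remained the reference for large coordination number. The recent stability analysis of Ref. [8], for example, treats homogeneous perturbations and finds it stable.

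Here we show that this reference solution fails in the quantum regime. Finite wave vector instabilities are familiar from other driven spin lattices [10,11], but to our knowledge none has been reported for this model.

### A. Overview and key results

We use the couplings $\chi=z\kappa/\gamma$ and $\omega=z\Omega/\gamma$ of Ref. [3], where $\kappa$, $\Omega$ and $\gamma$ are the rates of classical branching, coherent branching and decay.

*A missing unstable mode* – Coherent branching amplifies the staggered part of $\sigma^x$ with the same gain as the density. At $\chi=0$ this coherence decays only half as fast as the density. Any gain that sustains the density therefore makes the coherence grow.

*Structure of the phase diagram* – The homogeneous active state is unstable at every $\omega$ for $\chi\le\chi_*=(\sqrt{73}-7)/4\approx0.386$. A Néel-ordered active phase appears for $1/3<\chi<1/2$. For $\chi\le1/3$ no two-sublattice active state is stable (Theorem 1). The bicritical point of Ref. [3] is unaffected.

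*Beyond the mean-field approximation* – For the exact master equation at large finite $z$ we prove:

(i) The Néel order persists, and on the Bethe lattice it gives true stationary states (Theorem 2).

(ii) For $\chi\le1/3$ a staggered perturbation of order $1/z$ makes the density decay exponentially. At $\kappa=0$, a fixed perturbation does so for all $\Omega/\gamma$ up to order $z^{-1/2}(\ln z)^{-3/2}$, far above the predicted threshold of order $1/z$ (Theorem 3).

(iii) Without any perturbation, the staggered structure factor grows exponentially (Theorem 4).

On $\mathbb Z^d$ these statements cover times up to order $d$ at fixed couplings, and up to order $\ln d$ in (iii). We do not determine the infinite-time state on $\mathbb Z^d$.

Section II sets up the model and the fluctuation bound. Section III gives the phase diagram, Sec. IV the collapse and Sec. V the spontaneous growth. Section VI proposes an experimental test. The technical derivations are in the appendices.

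## II. Microscopic model and equations of motion

### A. Microscopic model

We consider spins $1/2$ on $\mathbb Z^d$, with $z=2d$, or on the Bethe lattice of degree $z$. Both lattices are bipartite, and $(-1)^l$ denotes the sublattice sign. We set $\gamma=1$ and $\hat n_l=\sigma_l^+\sigma_l^-$. Observables evolve as $O_t=e^{t\mathcal L}O$, with

$$
\mathcal L=\sum_l\mathcal D[\sigma^-_l]+\frac1z\sum_{\langle lj\rangle}\mathcal G_{lj},\tag{1}
$$

$$
\mathcal G_{lj}=i\omega[\hat n_l\sigma^x_j+\sigma^x_l\hat n_j,\,\cdot\,]+\chi\sum_\pm\big(\mathcal D[\hat n_l\sigma_j^\pm]+\mathcal D[\hat n_j\sigma_l^\pm]\big).
$$

Here $\mathcal D[L]O=L^\dagger OL-\frac12\{L^\dagger L,O\}$. This is the model of Ref. [3]. On local observables the finite-volume dynamics converges in norm to a strongly continuous semigroup of unital completely positive maps [12].

### B. Heisenberg equations

Define $\hat m_l=(-1)^l\sigma^x_l$ and $\hat y_l=\sigma^y_l$. Let $A$ be the adjacency matrix divided by $z$, and let a bar denote the neighbor average, as in $\bar n_l=\sum_jA_{lj}\hat n_j$. With $g(n)=\frac{1+\chi}2+\chi n$, the Heisenberg equations of Ref. [3] read

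$$
\begin{aligned}
\mathcal L\hat n_l&=-\hat n_l+[\omega\hat y_l+\chi(1-2\hat n_l)]\bar n_l,\\
\mathcal L\hat m_l&=\omega\hat y_l\bar m_l-g(\bar n_l)\hat m_l,\\
\mathcal L\hat y_l&=-\omega\hat m_l\bar m_l-g(\bar n_l)\hat y_l+2\omega(1-2\hat n_l)\bar n_l .
\end{aligned}\tag{2}
$$

Our initial states are the *staggered product states*

$$
\bigotimes_l\tfrac12\big[1+m_0\hat m_l+y_0\hat y_l+(2n_0-1)\sigma^z_l\big].\tag{3}
$$

Let $\Theta$ be complex conjugation in the occupation basis, followed by conjugation with $\prod_l\sigma^z_l$. It reverses $\sigma^x$, fixes $\sigma^y$ and $\hat n$, and commutes with $\mathcal L$. The states (3) are invariant under all lattice automorphisms, provided those that exchange the sublattices are combined with $\Theta$.

The expectation values $n,m,y$ of $\hat n_l,\hat m_l,\hat y_l$ are therefore independent of $l$. They obey the exact equations

$$
\begin{aligned}
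\dot n&=[\omega y-1+\chi(1-2n)]\,n+e_n,\\
\dot m&=[\omega y-g(n)]\,m+e_m,\\
\dot y&=-\omega m^2-g(n)y+2\omega n(1-2n)+e_y .
\end{aligned}\tag{4}
$$

With $\mathrm{Cov}(O,P)=\langle OP\rangle-\langle O\rangle\langle P\rangle$, the fluctuation terms are

$$
\begin{aligned}
e_n&=\omega\,\mathrm{Cov}(\hat y_l,\bar n_l)-2\chi\,\mathrm{Cov}(\hat n_l,\bar n_l),\\
e_m&=\omega\,\mathrm{Cov}(\hat y_l,\bar m_l)-\chi\,\mathrm{Cov}(\hat m_l,\bar n_l),\\
e_y&=-\omega\,\mathrm{Cov}(\hat m_l,\bar m_l)-\chi\,\mathrm{Cov}(\hat y_l,\bar n_l)-4\omega\,\mathrm{Cov}(\hat n_l,\bar n_l).
\end{aligned}
$$

Positivity of the one-site density matrix gives

$$
u:=4n(1-n)-m^2-y^2\ge0,\qquad\text{so that}\quad m^2+y^2\le4n.\tag{5}
$$

### C. Control of the fluctuations

Set $K=25(1+\omega+\chi)$. On $\mathbb Z^d$ put $T=z/(4K^2)$ and $\ell(n)=\ln(e/n)$. On the Bethe lattice assume $z\ge64K^2$, and put $T=\infty$ and $\ell=1$.

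**Lemma.** *For every initial state (3) and all $t\le T$,*

$$
|e_n|,\ |e_m|,\ |e_y|\le C_0K^2/z,\tag{6}
$$

$$
|e_n|\le\eta n,\qquad|e_m|,\ |e_y|\le\eta\sqrt n,\qquad\eta=C_0K\sqrt{\ell(n)/z}.\tag{7}
$$

*The constant $C_0$ depends only on an upper bound for $\chi$.*

The proof is in Appendix A. Rigorous mean-field limits are known for infinite-range open systems [13] and for bosons in high dimension [14]. What we need in addition is that the errors do not grow with time and that they vanish with the density.

Below, $C$ and $c$ denote positive constants independent of $z$ and $t$.

## III. Results

### A. The staggered mode

Dropping the fluctuation terms in Eq. (4), the ratio $r=m/n$ obeys

$$
\dot r=\mu(n)\,r,\qquad\mu(n)=\frac{1-3\chi}2+\chi n.\tag{8}
$$

The coherent rate has cancelled, and no linearization was made. By Eq. (5), $n\le4/r^2$. Every mean-field trajectory with $m_0\ne0$ therefore satisfies

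$$
n(t)\le4(n_0/m_0)^2\,e^{-(1-3\chi)t}.\tag{9}
$$

For $\chi<1/3$, an arbitrarily small staggered coherence thus leads to the absorbing state, however strong the drive.

Reference [3] assigns $\sigma^x$ the gap $(1+\chi)/2$ and neglects the term $\omega y\bar m$ of Eq. (2). Near the absorbing state that term is small, but in the coherent active state it exceeds the gap.

### B. Mean-field phase diagram

The mean-field lattice equations are Eq. (2) with operators replaced by site-dependent expectation values. We call a stationary solution *stable* if, on the hypercubic lattice, its linearization is strictly damped at every wave vector.

The homogeneous active solutions of Ref. [3] have $m=0$ and $\omega y=1-\chi+2\chi n$. Their density is a positive root of the concave quadratic

$$
F(n)=2\omega^2n(1-2n)-(1-\chi+2\chi n)\,g(n).\tag{10}
$$

We denote the larger root by $n_+$. For $\chi\le1$ it is positive and simple when $\omega>\omega_S$, where $\omega_S^2=1+\chi-\chi^2+\sqrt{(1-\chi^2)(1+2\chi)}$.

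**Theorem 1.** *Let $\omega>0$. The only stationary two-sublattice solutions are the absorbing state, the homogeneous states (10), and the pair of Néel states*

$$
n=n_N=\frac{3\chi-1}{2\chi},\qquad y=\frac{2\chi}\omega,\qquad m=\pm2\chi\sqrt{\omega_N^{-2}-\omega^{-2}}.\tag{11}
$$

*The Néel states exist for $1/3<\chi<1/2$ and $\omega>\omega_N$. They are stable exactly when also $\omega>\omega_H$, where*

$$
\omega_N^2=\frac{2\chi^2}{n_N(1-2n_N)},\qquad\omega_H^2=\frac{\chi^2(1-n_N)(4+3n_N)}{n_N(1+2n_N^2)}.\tag{12}
$$

*The absorbing state is stable for $\chi<1$. With $\chi_*=(\sqrt{73}-7)/4$, the stable active states are as follows.*

| Classical branching | Stable active states |
|---|---|
| $0\le\chi\le1/3$ | none, for any $\omega$ |
| $1/3<\chi\le\chi_*$ | Néel for $\omega>\omega_H$ |
| $\chi_*<\chi<1/2$ | homogeneous for $\omega_S<\omega<\omega_N$; Néel for $\omega>\omega_N$ |
| $1/2\le\chi\le1$ | homogeneous for $\omega>\omega_S$ |
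| $\chi>1$ | homogeneous for all $\omega$ |

The proof is in Appendix B.

The Néel states break $\Theta$ and the sublattice symmetry while keeping the density uniform. Their density does not depend on the coherent rate, because Eq. (8) pins it to the zero of $\mu$. For $\chi>\chi_*$ they emerge continuously from the homogeneous state. As $\chi\downarrow1/3$, their density vanishes and the threshold $\omega_H$ diverges.

For example, Ref. [3] illustrates the first order transition at $\chi=0.4$, near $\omega=1.6$. At this $\chi$ the homogeneous state is stable only in the narrow range $1.571\ldots<\omega<1.6$. Above it, the stable active state has Néel order and density $1/4$.

### C. Néel order at finite coordination number

**Theorem 2.** *Fix $1/3<\chi<1/2$ and $\omega>\max(\omega_N,\omega_H)$, and let $q_N$ be one of the points (11). There is a neighborhood of $q_N$, independent of $z$, such that for large $z$ every state (3) in it satisfies*

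$$
|(n,m,y)(t)-q_N|\le C\,(e^{-ct}+1/z),\qquad t\le T.\tag{13}
$$

*On the Bethe lattice, $\mathcal L$ has two stationary states that are exchanged by $\Theta$. They have $\langle\hat n_l\rangle=n_N+O(1/z)$ and $\langle\sigma^x_l\rangle=\pm(-1)^l\big[2\chi(\omega_N^{-2}-\omega^{-2})^{1/2}+O(1/z)\big]$.*

*Proof.* Write $w=(n,m,y)-q_N$. By Theorem 1 the Jacobian $J$ of Eq. (4) at $q_N$ is stable, so there is a positive matrix $B$ with $J^{\mathsf T}B+BJ=-1$. Equation (6) gives, for small $|w|$,

$$
\frac{d}{dt}\,w^{\mathsf T}Bw\le-\tfrac12|w|^2+C|w|/z .
$$

For large $z$ a small sublevel set of $w^{\mathsf T}Bw$ is therefore invariant, and Eq. (13) follows.

On the Bethe lattice $T=\infty$. Any weak-$*$ limit point of the time-averaged state is stationary and lies within $C/z$ of $q_N$. Applying $\Theta$ gives the second state. ∎

## IV. Collapse of the coherent active state

We now show that the mechanism behind Eq. (9) survives quantum fluctuations.

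**Theorem 3.** *There is a universal $c>0$ for which the following holds on both lattices.*

*(a) Fix $\chi\le1/3$ and $\omega\ge0$, and let $\mu_0=(1-3\chi)/2+\chi/K^2$. There is a constant $C$ such that, for large $z$, every state (3) with $|m_0|\ge C/z$ satisfies*

$$
n(t)\le C\,|m_0|^{-1/(2\mu_0)}\,e^{-t/2},\qquad t\le cT.\tag{14}
$$

*(b) Let $\chi=0$, and fix a state (3) with $m_0\neq0$ and $u(0)>0$. There is $c_0>0$, depending only on this state, such that $1+\omega\le c_0\sqrt z/(\ln z)^{3/2}$ implies*

$$
n(t)\le4(n_0/m_0)^2\,e^{-t/2},\qquad t\le cT.\tag{15}
$$

On the Bethe lattice the system thus converges to the absorbing state. On $\mathbb Z^d$, at fixed couplings, the density becomes exponentially small in $d$.

For the proof, take $m_0>0$ by the symmetry $\Theta$. Let $t_1$ be the first time at which $n\le K^{-2}$. Before $t_1$, Eq. (5) gives $|r|<2K$. We first show that a low density is never left, and then that $t_1$ is short.

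### A. Trapping at low density

Choose a universal $c_1\le1/4$ such that $\eta\le0.08$ whenever $\ell\le c_1z/K^2$. For $n\le K^{-2}$, Eq. (5) gives $\omega y\le2\omega/K\le0.08$. If both conditions hold and $\chi\le1/3$, Eqs. (4) and (7) yield

$$
\dot n\le-(1-\chi-0.16)\,n<-n/2 .
$$

Suppose that $n(t_1)\le\beta\le K^{-2}$ and $\ell(\beta)\le c_1z/(2K^2)$. Both conditions then hold along the curve $\beta e^{-(t-t_1)/2}$ for $t\le4c_1T$. The density cannot cross this curve from below, so

$$
n(t)\le\beta e^{-(t-t_1)/2},\qquad t_1\le t\le4c_1T.\tag{16}
$$

We set $c=4c_1$.

### B. Small perturbations

Equation (4) gives exactly

$$
\dot r=\mu(n)\,r+(e_m-re_n)/n.\tag{17}
$$

Before $t_1$ we have $\mu(n)\ge\mu_0>0$. By Eq. (6), as long as $r>0$,

$$
\dot r\ge(\mu_0-\zeta)r-\zeta,\qquad\zeta=C_0K^4/z .
$$

Take $z$ so large that $\zeta\le\mu_0/2$, and assume $m_0\ge4\zeta/\mu_0$. Since $r(0)\ge m_0$, integration gives $r(t)\ge\frac12m_0e^{(\mu_0-\zeta)t}$. Comparing with $r<2K$,

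$$
t_1\le\frac{\ln(4K/m_0)}{\mu_0-\zeta}\le\frac{\ln(1/m_0)}{\mu_0}+C .
$$

The last step uses that $\zeta\ln z$ is bounded. In particular $t_1=O(\ln z)<cT$. Equation (16) with $\beta=K^{-2}$ proves Eq. (14) for $t\ge t_1$. For $t<t_1$ the right side of Eq. (14) exceeds one if $C$ is large enough. This proves (a).

### C. Strong drive in the quantum limit

For growing $\omega$ the additive bound (6) is too weak. We use Eq. (7) instead, together with $P=ur^2$. Equation (5) implies

$$
nr^2\le4,\qquad u\le4n,\qquad P\le16,\qquad n^{-1/2}\le2r/\sqrt P .
$$

At $\chi=0$ the mean-field terms proportional to $\omega$ cancel in $\dot u$, which leaves

$$
\dot u=-u+4n^2+4(1-2n)e_n-2me_m-2ye_y\ge-u-10\eta n .
$$

Equation (17) gives $\dot r\ge r/2-\eta(r+n^{-1/2})$. The leading terms now cancel in $\dot P$:

$$
\dot P\ge-10\eta nr^2-2\eta P-4\eta\sqrt P\ge-88\eta,\qquad\frac{\dot r}r\ge\frac12-\eta\Big(1+\frac2{\sqrt P}\Big).\tag{18}
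$$

For small $c_0$ the hypothesis forces $z$ to be large and $64K^2\le z$. Before $t_1$ we then have $\ell\le2\ln z$, so $\eta\le Cc_0/\ln z$.

Let $t_2=\max\{0,4\ln(2K/r(0))\}$. This is at most $C\ln z$, whereas $T\ge(\ln z)^3/(2500c_0^2)$. If $c_0$ is small enough, Eq. (18) gives $P\ge P(0)/2$ up to time $\min(t_1,t_2)$, and hence $\dot r\ge r/4$. Since $r<2K$ before $t_1$, it follows that $t_1\le t_2$. For $t\le t_1$ we obtain

$$
n(t)\le4/r(t)^2\le4r(0)^{-2}e^{-t/2}.
$$

Equation (16) with $\beta=n(t_1)=\min(n_0,K^{-2})$ extends this to $t\le cT$. This proves (b). ∎

## V. Spontaneous growth of staggered correlations

A state with $m_0=0$ keeps $m=0$ by symmetry. The instability then appears in the staggered structure factor

$$
S(t)=\sum_j\mathrm{Cov}_t(\hat m_l,\hat m_j),
$$

which would stay of order one if $\sigma^x$ were gapped.

**Theorem 4.** *Fix couplings with $\mu_+:=\mu(n_+)>0$. On $\mathbb Z^d$, start from the homogeneous active product state of density $n_+$. For large $d$,*

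$$
S(t)\ge\tfrac12e^{2\mu_+t},\qquad t\le c\ln d.\tag{19}
$$

*At $\chi=0$ the growth rate $2\mu_+$ equals the decay rate $\gamma$, for every $\omega>\sqrt2$.*

*Proof.* At the fixed point $y^2=2n(1-2n)\,\omega y/g\le4n(1-2n)$, so $u\ge4n^2>0$. Adding a small $m_0$ therefore gives a valid state.

By Eq. (6) and Grönwall's inequality, $(n,m,y)$ stays within $Ce^{Ct}(|m_0|+1/z)$ of the fixed point. The second line of Eq. (4) then gives

$$
m(t)=m_0e^{\mu_+t}+O\big(e^{Ct}(m_0^2+1/z)\big).
$$

Appendix C shows that $|\partial^2m(t)/\partial m_0^2|\le e^{Ct}$, uniformly in $z$. Taking $m_0=z^{-1/2}$ in Taylor's formula, we find the linear response

$$
\mathcal R(t):=\partial m(t)/\partial m_0\big|_{m_0=0}=e^{\mu_+t}+O(e^{Ct}z^{-1/2}).
$$

At $m_0=0$ the one-site states obey $\partial\rho_j/\partial m_0=\frac12\{\hat m_j,\rho_j\}$. Hence

$$
\mathcal R(t)=\sum_j\mathrm{Re}\,\mathrm{Cov}_0(\hat m_j,e^{t\mathcal L}\hat m_l).
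$$

Let $M=\sum_{l\in\Lambda}\hat m_l$ for a box $\Lambda$, so that $\mathrm{Var}_0M=|\Lambda|$. The Cauchy–Schwarz and Kadison–Schwarz inequalities give

$$
|\mathrm{Cov}_0(M,e^{t\mathcal L}M)|^2\le|\Lambda|\,\mathrm{Var}_tM .
$$

All covariances are absolutely summable by Appendix A. Dividing by $|\Lambda|^2$ and letting $\Lambda\uparrow\mathbb Z^d$ gives $S(t)\ge\mathcal R(t)^2$, which implies Eq. (19). ∎

A heuristic estimate suggests when these fluctuations become locally large. At $\chi=0$ the linearized equations give $\bar m_l$ a variance of order $e^{-t}I_0(2t/d)^d$, up to powers of $d$, where $I_0$ is the modified Bessel function. This reaches order one at $t\approx1.36\,d$. We have not proved this estimate, but it indicates that the window $T\propto d$ has the right order.

## VI. Probing the instability with Rydberg atoms

In a realization of Eq. (1), a short sublattice-dependent light shift applies the unitary $\exp[i\phi\sum_l(-1)^l\hat n_l]$. It leaves all occupation statistics unchanged, but it converts the coherence $y$ of the active state into $|m_0|=|y\sin\phi|$.

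At $\kappa=0$ the active state has $y=1/\omega$. By Eq. (14), the density then collapses within a time $2\gamma^{-1}\ln(1/\phi)+O(1/\gamma)$, for $1/z\ll\phi\ll1$. A description in terms of the density alone cannot capture this response. The Néel phase could be detected by applying a $\pi/2$ pulse before site-resolved imaging. Whether these signatures persist at small $z$, and with the additional terms present in Rydberg lattices, is not settled by our bounds.

## VII. Conclusion

The coherent active state of the quantum contact process is unstable to staggered coherence on hypercubic lattices of high dimension. The phase diagram of Refs. [2,3] therefore changes qualitatively for $\chi<1/2$. It gains a Néel-ordered active phase, and for $\chi\le1/3$ it loses its stable two-sublattice active states altogether. A field theory for this regime must keep the staggered coherence alongside the density. We proved the collapse and the Néel order for the full quantum dynamics at large finite coordination number.

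Two questions remain open. The first is the state of $\mathbb Z^d$ at times much longer than $d$, where we cannot exclude spatially irregular activity. The second is whether the staggered mode explains why simulations find continuous transitions in low dimension [5,6].

## Appendix A: Proof of the fluctuation bound

Steps 1 and 2 are carried out on a finite subgraph. The bounds are uniform in the subgraph and pass to the infinite lattice. Step 1 is a gradient estimate of the type used to prove ergodicity at weak coupling [15,16]. We choose a norm in which the on-site damping survives at strong coupling.

**1. Influence of a site.** Let $\tau_l$ be the normalized partial trace over site $l$. Write $O=\tau_lO+\sum_\alpha\sigma_l^\alpha O_\alpha$, with each $O_\alpha$ acting trivially on $l$. Define the column $\nabla_lO=(O_x,O_y,O_z)^{\mathsf T}$ and its norm

$$
\delta_l(O)=\Big\|\sum_\alpha O_\alpha^\dagger O_\alpha\Big\|^{1/2}.
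$$

Then $\delta_l(O)\le\|O\|$ and $\|O-\tau_lO\|\le\sqrt3\,\delta_l(O)$.

On operators that act trivially on site $j$, the generator $\mathcal G_{lj}$ coincides with

$$
\widetilde{\mathcal G}_{lj}O=i\omega\big(\sigma^x_j[\hat n_l,O]+\hat n_j[\sigma^x_l,O]\big)+\chi\hat n_j\sum_\pm\mathcal D[\sigma_l^\pm]O+\chi\mathcal D[\hat n_l]O .
$$

The two maps have norms at most $4\omega+8\chi$ and $4\omega+6\chi$. Since their difference annihilates $\tau_jO$,

$$
\|(\mathcal G_{lj}-\widetilde{\mathcal G}_{lj})O\|\le\sqrt3(8\omega+14\chi)\,\delta_j(O)\le K\delta_j(O).
$$

Moreover $\nabla_l\widetilde{\mathcal G}_{lj}O=M_{lj}\nabla_lO$, where

$$
M_{lj}=\omega(\sigma^x_jJ_1+\hat n_jJ_2)-\chi\hat n_j\,\mathrm{diag}(1,1,2)-\tfrac\chi2\,\mathrm{diag}(1,1,0)
$$

and $J_{1,2}$ are real antisymmetric $3\times3$ matrices. Thus $M_{lj}+M_{lj}^\dagger\le0$.

Let $\mathcal L^{(l)}$ collect the terms of $\mathcal L$ that do not involve $l$. The column $V=\nabla_lO_t$ obeys

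$$
\dot V=\mathcal L^{(l)}V+M_lV+E,\qquad M_l=-\mathrm{diag}(\tfrac12,\tfrac12,1)+\frac1z\sum_{j\sim l}M_{lj},
$$

with $\|E\|\le K\sum_jA_{lj}\delta_j(O_t)$.

The map $e^{t\mathcal L^{(l)}}$ contracts the column norm by the Kadison–Schwarz inequality, and $\|e^{tM_l}\|\le e^{-t/2}$. By Trotter's formula, the homogeneous evolution of $V$ has norm at most $e^{-t/2}$. Iterating Duhamel's formula gives the componentwise inequality

$$
\delta(O_t)\le e^{-t/2}e^{KtA}\,\delta(O).\tag{A1}
$$

**2. Covariances.** In a product state, integrate out the sites one at a time. This writes $O-\langle O\rangle$ as a sum of mutually orthogonal increments of norm at most $2\sqrt3\,\delta_l(O)$. For Hermitian $O$ and $P$ it follows that $|\mathrm{Cov}_0(O,P)|\le12\,\delta(O)\cdot\delta(P)$.

Differentiating $e^{(t-s)\mathcal L}(O_sP_s)$ with respect to $s$ gives

$$
\mathrm{Cov}_t(O,P)=\mathrm{Cov}_0(O_t,P_t)+\int_0^t ds\sum_L\big\langle[L^\dagger,O_s][P_s,L]\big\rangle_{t-s},
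$$

where $L$ runs over the jump operators, including their rates. For $\|L\|\le1$, the norm of $[L,O]$ is at most $2\sqrt3$ times the sum of $\delta_l(O)$ over the support of $L$. The integrand is therefore bounded by $(12+48\chi)\,\delta(O_s)\cdot(1+A)\delta(P_s)$.

Now let $O$ and $P$ be any of $\hat n,\hat m,\hat y$, and put $f_\nu(s)=e^{-s}(A^\nu e^{2KsA})_{ll}$. Equation (A1) yields

$$
\Sigma_\nu:=\sum_j(A^\nu)_{lj}\,|\mathrm{Cov}_t(O_l,P_j)|\le12f_\nu(t)+(12+48\chi)\int_0^t(f_\nu+f_{\nu+1})\,ds.\tag{A2}
$$

Since $\|A\|\le1$, we have $f_{2k+1}\le f_{2k}$.

**3. Random walk estimates.** The steps of a closed walk on $\mathbb Z^d$ can be matched in opposite pairs. Hence $(A^{2k})_{ll}\le(2k-1)!!\,z^{-k}$, and odd moments vanish. Comparing term by term with a standard Gaussian variable $G$,

$$
f_\nu(s)\le e^{-s+2K^2s^2/z}\;\mathbb E\big[(G/\sqrt z+2Ks/z)^\nu\big].
$$

For $s\le T$ this gives

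$$
f_1\le\frac{2Ks}z\,e^{-s/2},\qquad f_{2k}\le e^{-s/2}z^{-k}\,\mathbb E(|G|+\sqrt s)^{2k}\le e^{-s/2}\Big(\frac4z\Big)^k\big[(2k)^k+s^k\big].
$$

On the Bethe lattice $\|A\|\le2/\sqrt z$ [17], so $2K\|A\|\le1/2$. For all $s$ we then have $f_1\le8Ks\,e^{-s/2}/z$ and $f_{2k}\le(4/z)^ke^{-s/2}$.

Inserting these bounds into Eq. (A2) gives, for $t\le T$ and all $k\ge1$,

$$
\Sigma_1\le\frac{CK}z,\qquad\Sigma_{2k}\le\begin{cases}(Ck/z)^k&\text{on }\mathbb Z^d,\\ C(4/z)^k&\text{on the Bethe lattice.}\end{cases}\tag{A3}
$$

Here $C$ depends only on a bound for $\chi$. The first inequality proves Eq. (6).

**4. Errors that vanish with the density.** For $O=\hat n$ or $\hat m$, let $v_k=\mathrm{Var}\sum_j(A^k)_{lj}O_j$. By symmetry, the kernel $\Gamma_{lj}=\mathrm{Cov}(O_l,O_j)$ is invariant under lattice automorphisms, so it commutes with $A$. Thus

$$
v_k=(A^{2k}\Gamma)_{ll}=(A^{k-1}\Gamma A^{k+1})_{ll}.
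$$

The first form gives $v_k\le\Sigma_{2k}$. The second gives $v_k^2\le v_{k-1}v_{k+1}$ by Cauchy–Schwarz, and so $v_1\le v_0^{1-1/k}v_k^{1/k}$.

For $\hat n$ we have $v_0\le n$. Choose $k=\lceil\ln(e/n)\rceil$ on $\mathbb Z^d$, and let $k\to\infty$ on the Bethe lattice. The latter case is a version of the spectral bound on correlations in trees of Ref. [18]. For $\hat m$ use $v_1\le\Sigma_2$. We obtain

$$
\mathrm{Var}\,\bar n_l\le Cn\,\ell(n)/z,\qquad\mathrm{Var}\,\bar m_l\le C/z .
$$

Finally, if $\Phi$ is Hermitian and acts trivially on $l$, then $|\langle\Phi\sigma^-_l\rangle|$ and $|\langle\Phi\hat n_l\rangle|$ are at most $\sqrt{n\langle\Phi^2\rangle}$. Taking $\Phi=\bar n_l-n$ and $\Phi=\bar m_l-m$ in the expressions for $e_n,e_m,e_y$ proves Eq. (7). ∎

## Appendix B: Stationary solutions and their stability

**1. Classification.** Label the sublattices $a$ and $b$. If one density vanishes, so does the other, and the state is absorbing. Otherwise $\omega y_a=n_a/n_b-\chi+2\chi n_a$, and likewise with $a\leftrightarrow b$. Inserting this into the difference of the two equations for $y$ gives

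$$
\frac{1+\chi}2\Big(\frac{n_a}{n_b}-\frac{n_b}{n_a}\Big)+2\big[\chi(1+\chi)+\omega^2\big](n_a-n_b)=0 .
$$

Hence $n_a=n_b=n$ and $y_a=y_b=y$, with

$$
\omega y=1-\chi+2\chi n,\qquad gy=2\omega n(1-2n)-\omega m_am_b .
$$

The remaining equations are $gm_a=\omega ym_b$ and $gm_b=\omega ym_a$. There are three cases.

- If $m_a=m_b=0$, we recover Eq. (10). Here $n<1/2$ and $y>0$, since $n\ge1/2$ would give $y$ opposite signs in the two relations above.
- If $m_a=-m_b\ne0$, then $\omega y=-g<0$. The second relation forces $n>1/2$, which contradicts the first.
- If $m_a=m_b\neq0$, then $\omega y=g$, that is, $\mu(n)=0$. This gives $g=2\chi$ and Eq. (11), with $m^2=2n(1-2n)-4\chi^2/\omega^2$. A solution requires $0<n_N<1/2$ and $\omega>\omega_N$.

**2. Absorbing and homogeneous states.** For a perturbation of $(n_l,m_l,y_l)$ with wave vector $\mathbf k$, the neighbor average is multiplication by $\lambda=d^{-1}\sum_i\cos k_i\in[-1,1]$.

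The absorbing state has growth rates $\chi\lambda-1$ and $-g(0)$, so it is stable for $\chi<1$.

At a homogeneous active state, $m$ decouples and has growth rate $\omega y\lambda-g$. The maximum, at $\lambda=1$, is $\mu(n)$. The $(n,y)$ block has negative trace and determinant

$$
g(1+2\chi n)+4\omega^2n^2-\lambda\big[g+\tfrac12(1+\chi)\omega y\big].
$$

This is smallest at $\lambda=1$, where it equals $-nF'(n)$. A homogeneous state is thus stable exactly when $n=n_+$ is a simple root and $\mu(n_+)<0$. Since $0<n_+<1/2$, the last condition always holds for $\chi\ge1/2$ and never for $\chi\le1/3$.

For $1/3<\chi<1/2$ the condition reads $n_+<n_N$. The function $F$ increases with $\omega$ on $(0,1/2)$, so its larger root increases and its smaller root decreases. The value $n_N$ is a root at $\omega=\omega_N$. There, using $\chi=1/(3-2n_N)$,

$$
-n_NF'(n_N)=-\frac{2\chi^2(6n_N^2-11n_N+2)}{1-2n_N}.
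$$

So $n_N$ is the larger simple root exactly when $n_N>(11-\sqrt{73})/12$, which means $\chi>\chi_*$. In that case the stable range is $\omega_S<\omega<\omega_N$. Otherwise it is empty.

**3. Néel states.** Write $n=n_N$ and define

$$
p=\chi n,\quad q=1-\lambda,\quad\alpha=q+2p,\quad\beta=2\chi q,\quad W=\omega^2m^2,\quad\xi=\chi(1+\chi).
$$

In the variables $(\delta n/n,\ \delta m/m,\ \omega\,\delta y)$ the Jacobian is

$$
\begin{pmatrix}-\alpha&0&1\\-p\lambda&-\beta&1\\(W+\xi)\lambda-4\omega^2n^2&-W(1+\lambda)&-2\chi\end{pmatrix}.
$$

Its characteristic polynomial is

$$
(s+\beta)\big[s^2+(\alpha+2\chi)s+Q\big]+W(s+\theta)=:s^3+a_2s^2+a_1s+a_0,
$$

where

$$
Q=Q_1+q(2\chi+\xi),\qquad Q_1=4\omega^2n^2-\chi(3-5\chi),
$$

$$
\theta=q[1+(1-2\chi)\lambda]+p(1+\lambda)(2-\lambda).
$$

Since $a_2>0$, the Routh–Hurwitz conditions are $a_0>0$ and $h:=a_2a_1-a_0>0$. Expanding,

$$
h(\lambda)=(\alpha+2\chi)\big[\beta(\alpha+\beta+2\chi)+Q\big]+W\Big\{2\chi+q\big[2\chi-\tfrac12(1-\chi)\lambda\big]\Big\}.
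$$

For $1/3<\chi<1/2$ the expression in braces is at least $2\chi$. Also $Q_1\ge-9/20$, while $2\chi(2\chi+\xi)\ge20/27$. Therefore

$$
h(\lambda)-h(1)\ge q\big[Q_1+2\chi(2\chi+\xi)\big]\ge0 .
$$

Suppose that $h(1)=2(\chi+p)Q_1+2\chi W$ is positive. Then $Q\ge Q_1>-W$. We also have $\theta\ge\beta$, with strict inequality at $q=0$. Hence $a_0=\beta(Q+W)+W(\theta-\beta)>0$.

Stability at all wave vectors is thus equivalent to $h(1)>0$. Substituting $W=2\omega^2n(1-2n)-4\chi^2$ gives

$$
h(1)=4\chi\big[\omega^2n(1+2n^2)-\chi^2(1-n)(4+3n)\big],
$$

so the condition is $\omega>\omega_H$. Finally, $\omega_H^2-\omega_N^2$ has the sign of $(1+n)(6n^2-11n+2)$, which is positive exactly for $\chi<\chi_*$. This completes the proof of Theorem 1. ∎

## Appendix C: Second order response

Work in finite volume, and let $O=\hat m_{l_0}$ for a fixed site $l_0$. Put $\mathcal Q_l=1-\tau_l$ and $\delta_{lj}=\|\mathcal Q_l\mathcal Q_jO_t\|$ for $l\ne j$. Each factor of the state (3) is affine in $m_0$, so

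$$
|\partial^2m(t)/\partial m_0^2|\le D(t):=\sum_{l\ne j}\delta_{lj},\qquad D(0)=0 .
$$

The terms of $\mathcal L$ that involve neither $l$ nor $j$ commute with $\mathcal Q_l\mathcal Q_j$ and generate a contraction. For the other terms we use

$$
\mathcal D[\sigma_l^-]=\mathcal D[\sigma_l^-]\mathcal Q_l,\qquad\mathcal G_{lw}=\mathcal G_{lw}(\mathcal Q_l+\tau_l\mathcal Q_w).
$$

In the equation for $\mathcal Q_l\mathcal Q_jO_t$, the decay terms contribute at most $C\delta_{lj}$. A bond $lw$ with $w\neq j$ commutes with $\mathcal Q_j$ and contributes at most $CK(\delta_{lj}+\delta_{wj})/z$. The same holds with $l\leftrightarrow j$. The bond $lj$, if present, contributes at most $CK[\delta_l(O_t)+\delta_j(O_t)]/z$.

Summing over $l\neq j$, and using $\sum_l\delta_l(O_s)\le e^{Ks}$ from Eq. (A1),

$$
D(t)\le CK\int_0^t\big[D(s)+e^{Ks}\big]\,ds .
$$

Grönwall's inequality gives $D(t)\le e^{C'Kt}$, uniformly in $z$ and in the volume. ∎
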